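# Exact Conditions for Robustness to Diffusion in Hyperbolic-Parabolic PDE Loops

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a boundary feedback designed for a first-order hyperbolic model keeps working after small diffusion is restored in some or all of the equations. The loop may contain any number of PDEs in one space dimension, with variable coefficients, symmetric first-order coupling, zero-order and non-local terms, and general boundary interconnections. Kelvin-Voigt and Navier-Stokes dissipation are included. For linear loops, we prove that input-to-state stability in the spatial sup norm, with constants independent of the diffusion parameter $\varepsilon$, is equivalent to four conditions that do not involve $\varepsilon$. For loops with nonlinear fluxes in the parabolic equations, an additional small-gain condition gives local input-to-state stability. The region of attraction, the decay rate and the gain are again independent of $\varepsilon$. In particular, the backstepping controllers for $n\times n$ hyperbolic systems tolerate diffusion in any subset of the equations, under Neumann outflow conditions.

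**Keywords:** ISS, hyperbolic PDEs, parabolic PDEs, vanishing viscosity, boundary layers, backstepping.

## 1. Introduction

Boundary controllers for transport processes are usually designed on hyperbolic models [1,8,15,16], although the plant has some viscosity or diffusion. The neglected term raises the order of the equations and calls for more boundary conditions, so ordinary perturbation theory does not apply. Karafyllis and Krstic [17] asked whether this term may be neglected. Using small-gain arguments and Input-to-State Stability (ISS) estimates in the sup norm, they gave a positive answer for a cascade of two equations that comes from backstepping. They left open how conservative such conditions are, and what happens in larger loops with non-local terms and boundary interconnections.

Later work concerns particular systems. Bastin, Coron and Hayat [2,3] showed on examples that diffusion can improve robustness and can also destroy stability. Frequencies of order $\varepsilon^{-1/2}$ already play a decisive role in [2]. Cerpa and Labra [5] considered fourth-order diffusion, and Hayat and Lichtlé [13] constructed a Lyapunov function for the linearized viscous Saint-Venant equations. The theory of viscous boundary layers [10,11,19] identifies the limiting boundary conditions and proves convergence on bounded time intervals under an Evans function condition. It does not decide the long-time behavior of a closed loop. We know of no general criterion for that question.

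Our first result (Theorem 2.2) is a necessary and sufficient condition for a general linear loop to be ISS in the sup norm, uniformly for small diffusion. It shows that diffusion can spoil a stable inviscid design in exactly three ways:

* It can create an unstable boundary layer.
* It can damp two waves unequally and so undo a cancellation between them.
* It can change the reflection of the waves that it does not damp.

Each of these occurs for a loop that is finite-time stable without diffusion.

The second result (Theorem 2.3) treats nonlinear fluxes. Its extra hypothesis is the small-gain condition of the inviscid $C^1$ theory [4,18]. That condition involves only the boundary reflections and the diagonal source terms, and puts no bound on the other couplings. Corollary 2.4 applies both theorems to backstepping.

A uniform frequency-domain bound does not by itself give a uniform sup-norm bound, because Wiener's lemma does not control the norm of the inverse [21]. We therefore argue by contradiction in the time domain, and localize a hypothetical counterexample at frequencies of order $1$, $\varepsilon^{-1}$ and $\varepsilon^{-1/2}$ in turn. The proof borrows the effective viscous flux [14], Gaussian approximate Green functions [11], and the weakness of the coupling between waves of different speeds [20].

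Section 2 states the results, Section 3 proves them, and Section 4 lists what remains open.

**Notation.**

* We write $u[t]=u(t,\cdot)$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(0,1)$. We set $\operatorname{dist}(x)=\min(x,1-x)$.
* For $\alpha\in\mathbb R$, we put $\|u\|_\alpha=\operatorname{ess\,sup}e^{-\alpha t}|u|$ and $|f|_\alpha=\sup_t\int_t^{t+1}e^{-\alpha s}\|f[s]\|_\infty ds$.
* The constants $c>0$, and those implied by $\lesssim$ and $O(\cdot)$, are independent of $\varepsilon$, $\alpha$, the solution and the large parameter $R$ used in the proofs.

## 2. Main Results

*2.A. Linear Loops*

Let $u=(v,w)\in\mathbb R^{n_1}\times\mathbb R^{n_2}$, $n=n_1+n_2$ and $0<\varepsilon\le1$. For $t>0$ and $0<x<1$, consider

$$u_t+J_x=Cu+\mathcal Nu+f,\qquad J=Au-\varepsilon Bu_x, \tag{2.1}$$

$$A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\0&b\end{pmatrix},$$

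where $A,B,C$ are smooth on $[0,1]$. The equations for $v$ are hyperbolic and those for $w$ are parabolic. Superscripts $v,w$ denote the two parts of a vector, and $q=J^w$.

**(H1)** *$A$ is symmetric, $b$ is diagonal and positive, and $A_{11}=\operatorname{diag}(a_j)$. Each $a_j$ vanishes either identically or nowhere.*

We call $v_j$ *moving* if $a_j\neq0$, and let $n_m$ be the number of moving components. We call $v_j$ *free* if row $j$ of $A_{12}$ vanishes identically. Diffusion does not act on free components. Delay lines and inviscid observers are examples.

The vector $\operatorname{tr}u$ collects the values of $w$ and of the moving $v_j$ at both ends. The non-local term and the $2n_2+n_m$ boundary conditions are

$$\mathcal Nu=\int_0^1N(x,x')u(t,x')dx'+N_0(x)\operatorname{tr}u,$$

$$\Gamma u:=\begin{pmatrix}\Gamma_1\operatorname{tr}u\\ \Gamma_2\operatorname{tr}u+\Gamma_3\,(q(0),q(1))\end{pmatrix}=\int_0^1L(x)u\,dx+d(t). \tag{2.2}$$

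Here the $\Gamma_j$ are constant matrices, $N_0$ is smooth, $L\in L^1$, and $x\mapsto N(x,\cdot)$ is continuous into $L^1$. The disturbances are $f$ and $d$.

**(H2)** *The equations can be divided into subsystems that $A$ and $C$ do not couple. In each subsystem, the eigenvalues of $A(x)$ are simple and nonzero, and any two speeds $a_j,a_k$ are either identical or nowhere equal.*

**(H3)** *An eigenvector of $A(x)$ that lies in $\ker B$ has only free components.*

**(H4)** *If $\Gamma_1\operatorname{tr}u=0$, $\Gamma_3(\sqrt{b(0)}\,w(0),-\sqrt{b(1)}\,w(1))=0$, and each moving $v_j$ vanishes at its outflow end, then $\operatorname{tr}u=0$.*

Assumption (H3) is the Shizuta-Kawashima condition [22] for the non-free equations. Assumption (H4) is the complementing condition for well-posedness. It holds for the usual inflow, Dirichlet, Neumann and Robin conditions. Assumptions (H1)–(H3) cover strictly hyperbolic systems in characteristic form with nonzero speeds and diffusion in any subset of the equations. They also cover the Kelvin-Voigt string, and the compressible Navier-Stokes equations linearized about a uniform, moving, non-sonic flow. We assume (H1)–(H4) throughout.

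A *solution* with initial state $u_0$ is a function that is bounded on bounded time intervals, vanishes for $t<0$, and satisfies (2.1) in distributions with the additional source $\delta_0(t)u_0$. After mollification in $t$, the functions $J$, $w$ and the moving $v_j$ are Lipschitz in $x$. We require (2.2) for all such mollifications.

**Theorem 2.1 (Existence/Uniqueness):** *For every $u_0\in L^\infty(0,1)$ and all $f,d$ that are bounded on bounded time intervals, (2.1), (2.2) has exactly one solution.*

The stability criterion is expressed in terms of waves and layers.

*Waves.* Let $r_i(x)$ be smooth orthonormal eigenvectors of $A(x)$, each belonging to one subsystem, with eigenvalues $\lambda_i=1/\nu_i$. Each free component is one of these modes. Put $C_{ij}=r_i\cdot Cr_j$, $\beta_i=r_i\cdot Br_i$, and

$$\tau_i=\int_0^1|\nu_i|\,dx,\qquad c_i=\int_0^1|\nu_i|C_{ii}\,dx,\qquad \kappa_i=\int_0^1|\nu_i|^3\beta_i\,dx,$$

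$$Z(s)=\operatorname{diag}(e^{c_i-s\tau_i}),\qquad \kappa=\operatorname{diag}(\kappa_i).$$

By (H3), $\beta_i>0$ unless the mode is free. We write $Z_f$ for the block of $Z$ that belongs to the free modes.

For an inviscid profile $U(x)$, with flux $J=AU$, let $\xi_i^{in}$ and $\xi_i^{out}$ be the values of $r_i\cdot J$ at the inflow and outflow ends of mode $i$. They determine $U(0)$ and $U(1)$, so $\Gamma U=\Gamma_{in}\xi^{in}+\Gamma_{out}\xi^{out}$ with constant matrices $\Gamma_{in},\Gamma_{out}$.

*Layers.* For $\operatorname{Re}\sigma\ge0$, let $\mathcal E(\sigma)$ be the space of pairs $\phi=(\phi_0,\phi_1)$ with zero free components such that

$$\sigma\phi_j+A(j)\phi_j'=B(j)\phi_j''\quad(j=0,1),\qquad \phi_0(+\infty)=\phi_1(-\infty)=0. \tag{2.3}$$

We compute $\operatorname{tr}\phi$ and $\Gamma\phi$ from the values of $\phi_j$ and of the flux $A(j)\phi_j-B(j)\phi_j'$ at the origin. Consider the finite linear system

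$$\Gamma\phi+\Gamma_{in}\xi^{in}+\Gamma_{out}\xi^{out}=0,\qquad \phi\in\mathcal E(\sigma). \tag{2.4}$$

In (2.4), the vectors $\xi^{in},\xi^{out}$ range over all modes if $\sigma=0$, and over the free modes only if $\sigma\ne0$.

**(C1)** *For every $\sigma$ with $\operatorname{Re}\sigma\ge0$, system (2.4) with $\xi^{out}=0$ has only the zero solution.*

Lemmas 3.2 and 3.3 show that (2.4) is a square system for $(\phi,\xi^{in})$. Under (C1) it therefore defines reflection matrices: $\xi^{in}=K\xi^{out}$ for $\sigma=0$, and $\xi^{in}=K_f(\sigma)\xi^{out}$ for $\sigma\ne0$.

**(C2)** *For $\operatorname{Re}s\ge0$, the inviscid eigenvalue problem*

$$sU+(AU)_x=CU+\mathcal NU+N_0\operatorname{tr}\phi,\qquad \Gamma U+\Gamma\phi=\int_0^1LU\,dx \tag{2.5}$$

*has no nonzero solution $(U,\phi)\in C^1([0,1])\times\mathcal E(0)$.*

**(C3)** $\ \inf\{|\det(I-KZ(s)e^{-\theta\kappa})|:\operatorname{Re}s\ge0,\ \theta\ge0\}>0$.

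**(C4)** $\ \inf\{|\det(I-K_f(i\omega)Z_f(s))|:\operatorname{Re}s\ge0,\ \omega\in\mathbb R\setminus\{0\}\}>0$.

Condition (C4) is void when there are no free components. We call the loop *uniformly ISS* if there are $\varepsilon_0,M,\mu>0$ such that, for $0<\varepsilon\le\varepsilon_0$, all solutions satisfy

$$\|u[t]\|_\infty\le Me^{-\mu t}\|u_0\|_\infty+M\operatorname*{ess\,sup}_{0\le s\le t}\big(\|f[s]\|_\infty+|d(s)|\big),\qquad t\ge0. \tag{2.6}$$

**Theorem 2.2 (Uniform ISS in the spatial sup norm):** *The loop (2.1), (2.2) is uniformly ISS if and only if (C1), (C2), (C3) and (C4) hold.*

Condition (C2) and the case $\theta=0$ of (C3) form the classical spectral test for the inviscid loop [12,20]. The remaining requirements describe the effect of diffusion. Condition (C1) is an Evans function condition, as in [11,19]. Condition (C3) tests the frequency $\sqrt{\theta/\varepsilon}$, and (C4) tests the frequency $\omega/\varepsilon$. The kernels $N,N_0,L$ and the off-diagonal coefficients $C_{ij}$ appear only in (C2). Once the inviscid loop is stable, their size is irrelevant to robustness.

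*2.B. Nonlinear Loops and Backstepping*

Consider now

$$\begin{gathered}u_t+J_x=Cu+\mathcal Nu+G(x,u)+f,\qquad J=Au+(0,Q(x,u))-\varepsilon Bu_x,\\ \Gamma u=\int_0^1Lu\,dx+P(\operatorname{tr}u)+d,\end{gathered} \tag{2.7}$$

where $\Gamma u$ is computed with the new flux. The maps $G,Q,P$ are smooth and vanish to second order at $u=0$, and $Q$ does not couple different subsystems. The inviscid system is thus quasilinear.

An initial state is *compatible* if its flux $J_0$ is Lipschitz and the boundary condition holds at $t=0$. For inputs that are Lipschitz in time, put

$$\|u_0\|_*=\|u_0\|_\infty+\|\partial_xJ_0\|_\infty,\qquad \mathcal I(t)=\operatorname*{ess\,sup}_{0\le s\le t}\big(\|f[s]\|_\infty+\|f_t[s]\|_\infty+|d(s)|+|\dot d(s)|\big).$$

For small $C^2$ data we have $\|u_0\|_*\lesssim\|u_0\|_{C^2}$.

**Theorem 2.3 (Uniform local ISS):** *Assume (C1), (C2), (C4), and that*

$$\text{the matrix }\big(|K_{ij}|e^{c_j}\big)\text{ has spectral radius less than }1. \tag{2.8}$$

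*Then there are $\varepsilon_0,\delta,M,\mu>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$, $u_0$ is compatible and $\|u_0\|_*+\mathcal I(\infty)\le\delta$, then (2.7) has a unique small global solution. For almost every $t>0$ it satisfies*

$$\|u[t]\|_\infty+\|u_t[t]\|_\infty\le Me^{-\mu t}\|u_0\|_*+M\mathcal I(t). \tag{2.9}$$

Condition (2.8) implies (C3). We do not claim that it is necessary, but linearized stability is insufficient in this norm even when $\varepsilon=0$ [7].

**Corollary 2.4 (Characteristic form and backstepping):** *Let $A$ be diagonal. Let the inflow and outflow values of $u$ be related by $u^{in}=K_0u^{out}+\int_0^1Lu\,dx+d$, and let each parabolic component satisfy $w_{j,x}=0$ at its outflow end.*

*(a) The loop is uniformly ISS if and only if (C2) and (C3) hold.*

*(b) Suppose that $K_0$ is strictly triangular in some ordering of the components, and that the inviscid loop is finite-time stable. Then (2.6) holds for every $\mu>0$, with $\varepsilon_0$ and $M$ depending on $\mu$, and Theorem 2.3 applies.*

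The backstepping laws of [8,15,16] cancel the reflections at the actuated end and make the linear inviscid loop finite-time stable. Part (b) therefore applies to them, whatever the number of equations and the strength of the in-domain coupling.

**Example (Three Ways to Lose Robustness):**

(i) The Kelvin-Voigt string, with strain $v$ and velocity $w$, is $v_t=w_x$, $w_t=(v+\varepsilon w_x)_x$. Impose

$$(v+\varepsilon w_x)(t,0)=k_0w(t,0),\qquad (v+\varepsilon w_x)(t,1)=-k_1w(t,1).$$

Layers, and incoming waves when $\sigma=0$, have stress $-\sqrt{1+\sigma}\,w$ at the left end and $\sqrt{1+\sigma}\,w$ at the right end. So (C1) says that $k_j+\sqrt{1+\sigma}\ne0$. The loop is uniformly ISS exactly when

$$k_0>-1,\qquad k_1>-1,\qquad |(1-k_0)(1-k_1)|<(1+k_0)(1+k_1).$$

In that case (2.8) holds as well, so nonlinear stress-strain laws are covered. For $k_1=1$ and $k_0<-1$, the inviscid loop is finite-time stable but (C1) fails.

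(ii) In Corollary 2.4 take $A=I_2$, $B=\operatorname{diag}(1,2)$, no source terms, and $u_1(t,0)=u_2(t,0)=k(u_1-u_2)(t,1)$. The inviscid loop is finite-time stable for every $k$. The determinant in (C3) is $1-ke^{-s}(e^{-\theta}-e^{-2\theta})$, so uniform ISS holds exactly when $|k|<4$. The small-gain condition would require $|k|<1/2$.

(iii) Add a delay line $p_t+p_x=0$ to the string. Take $k_1=1$, and replace the condition at $x=0$ by

$$(v+\varepsilon w_x)(t,0)=w(t,0)-2p(t,1),\qquad p(t,0)=k\big(w(t,0)-p(t,1)\big).$$

For every $k$, the inviscid loop is finite-time stable and (C1)–(C3) hold. However, $K_f(\sigma)=k(1-\sqrt{1+\sigma})/(1+\sqrt{1+\sigma})$, so (C4) holds exactly when $|k|<1$. ◁

## 3. Proofs of Main Results

Throughout this section, solutions of linear problems may be complex, and we allow one more input $h$ in the flux:

$$J=Au-\varepsilon Bu_x+(0,h). \tag{3.1}$$

The size of the inputs is $\Delta=|f|_\alpha+\|h\|_\alpha+\|d\|_\alpha$. A prime denotes $\partial_y=\varepsilon\partial_x$, where $y=x/\varepsilon$. Mollification in time shows that $\|\operatorname{tr}u\|_\alpha\lesssim\|u\|_\alpha$. Averaging (3.1) over intervals of length $\varepsilon$ gives

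$$\|J[t]\|_\infty\lesssim\|u[t]\|_\infty+\|h[t]\|_\infty+\varepsilon\|J_x[t]\|_\infty. \tag{3.2}$$

We need four auxiliary lemmas. For the first, we rewrite the loop as a system of one-way equations. Put $\zeta=1+\varepsilon\partial_t$, $F=Cu+\mathcal Nu+f$, and

$$w^\pm=w\pm(b\zeta)^{-1/2}q,\qquad \hat q=\zeta^{-1}q=\tfrac12b^{1/2}\zeta^{-1/2}(w^+-w^-),\qquad \tilde v=v-A_{12}b^{-1}\hat q. \tag{3.3}$$

The parabolic equations read $bw'=A_{21}v+A_{22}w+h-q$ and $q'=(1-\zeta)w+\varepsilon F^w$. Substitution shows that the PDEs are equivalent to

$$\pm(w^\pm)'+(\zeta/b)^{1/2}w^\pm=\pm b^{-1}(A_{21}v+A_{22}w+h)+(b\zeta)^{-1/2}(w+\varepsilon F^w)+O(\varepsilon)(w^+-w^-), \tag{3.4}$$

$$(\zeta-1)\tilde v+A_{11}\tilde v'+\Sigma\tilde v=\varepsilon F^v+O(1)(w,h,\hat q,\hat q',\varepsilon v). \tag{3.5}$$

Here $\Sigma=A_{12}b^{-1}A_{21}$ and $\hat q'=-w+\zeta^{-1}(w+\varepsilon F^w)$. The factors $O(\cdot)$ are matrices that depend on $x$.

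Let $W=(\tilde v,w^+,w^-)$. The inflow end is $x=0$ for $w^+$ and $x=1$ for $w^-$. We write $W^{in},W^{out}$ for the inflow and outflow values. Let $y_j$ be the distance, in the variable $y$, from the inflow end of $W_j$, with $y_j=\infty$ for zero speed.

**Lemma 3.1 (Very high frequencies):** *Let $u$ solve the loop on $\mathbb R\times(0,1)$ with $\|W\|_\alpha<\infty$, and let $R\ge1$. Assume either that*

*(i) $\varepsilon\alpha\ge R$, or that*

*(ii) $0\le\varepsilon\alpha\le R$, and the time Fourier transform of $e^{-\alpha t}(u,f,h,d)$ vanishes for $|\varepsilon\omega|<R$.*

*Then every non-free component satisfies*

$$\|W_j(\cdot,x)\|_\alpha\lesssim e^{-cy_j}\|W^{in}\|_\alpha+R^{-1/2}\|W\|_\alpha+\Delta. \tag{3.6}$$

*In case (i), this holds for all components and with $c\sqrt R$ in place of $c$. Moreover, there is a constant matrix $\mathcal K$ such that*

$$\|W^{in}-\mathcal KW^{out}\|_\alpha\lesssim R^{-1/2}\|W\|_\alpha+\Big\|\int_0^1Lu\,dx\Big\|_\alpha+\Delta. \tag{3.7}$$

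**Proof:** For $p\in\{0,\frac12,1\}$ and $y\ge0$, the operator $\zeta^{-p}e^{-y\sqrt\zeta}$ is convolution with a positive measure on $t\ge0$. On the functions considered,

$$\|\zeta^{-p}e^{-y\sqrt\zeta}\|\lesssim R^{-p}e^{-cy\sqrt R}. \tag{3.8}$$

In case (i), this follows by evaluating the symbol at $\zeta=1+\varepsilon\alpha$. In case (ii), we sum the bounds $2^{-jp}\exp(-cy2^{j/2})$ over the dyadic bands $|\varepsilon\omega|\approx2^j\gtrsim R$. When $p=0$ and $y\sqrt R\le1$, we use instead the bound $1$ given by positivity.

Integrate (3.4) from the inflow end, with the propagator $\exp(-\sqrt\zeta\,|\int b^{-1/2}dy|)$. By (3.8), each bounded term on the right gains a factor $R^{-1/2}$. The term with $f$ contributes $O(|f|_\alpha)$, because $\varepsilon\int_0^\infty\zeta^{-1/2}e^{-y\sqrt\zeta}dy=\varepsilon\zeta^{-1}$ has kernel $e^{-t/\varepsilon}$. This proves (3.6) for $w^\pm$, with $c\sqrt R$ in the exponent.

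Next consider (3.5). In case (i), and also for zero-speed components, move $(\Sigma-I)\tilde v$ to the right and invert $\zeta+a_j\partial_y$. Bounded terms gain a factor $R^{-1}$, and $f$ again contributes $O(|f|_\alpha)$.

It remains to treat the moving non-free components in case (ii). Within each subsystem, group them by speed. For a group $g$, the block $\Sigma_{gg}$ is positive definite, since a null vector would contradict (H3). For another group $l$, equation (3.5) gives

$$(\zeta-1+a_g\partial_y)\zeta^{-1}\tilde v_l=(1-a_g/a_l)\tilde v_l+O(R^{-1}\|W\|_\alpha+\Delta).$$

Adding the small term $(1-a_g/a_l)^{-1}\Sigma_{gl}\zeta^{-1}\tilde v_l$ to $\tilde v_g$ therefore removes the coupling to $\tilde v_l$. The resulting equation is exponentially damped along its characteristics. Apart from $\varepsilon f$, its sources are $O(R^{-1/2}\|W\|_\alpha+\Delta)$ or come from the boundary terms in $w^\pm$. The latter have integral $O(R^{-1/2}\|W\|_\alpha)$ in $y$. This proves (3.6).

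Finally, apply $\zeta^{-1/2}$ to the second group of boundary conditions. Up to the right-hand side of (3.7), the boundary conditions become

$$\Gamma_1\operatorname{tr}\big(\tilde v,\tfrac12(w^++w^-)\big)=0,\qquad \Gamma_3\big(b^{1/2}(w^+-w^-)\big)\big|_{x=0,1}=0.$$

By (H4), this square system can be solved for $W^{in}$. ◁

**Lemma 3.2 (Stationary layers):** *We have $\dim\mathcal E(0)+n=2n_2+n_m$. There is $c_0>0$ such that bounded solutions of $Az-Bz'=(0,\rho)$ on $0<x<1$ satisfy*

$$|z(x)|\lesssim e^{-c_0\operatorname{dist}(x)/\varepsilon}|\operatorname{tr}z|+\operatorname*{ess\,sup}_{x'}e^{-c_0|x-x'|/\varepsilon}\big(|\rho|+\varepsilon|z|\big)(x'). \tag{3.9}$$

*Moreover, $\operatorname{tr}z=\operatorname{tr}\phi+O(\|\rho\|_\infty+\varepsilon\|z\|_\infty)$ for some $\phi\in\mathcal E(0)$.*

**Proof:** Write $Az=(0,b^{1/2}\vartheta)$ and $\eta=b^{1/2}z^w$. Then

$$\eta=S\vartheta,\qquad \eta'=\vartheta+O(|\rho|+\varepsilon|\eta|),\qquad S=b^{1/2}(A^{-1})_{22}\,b^{1/2}.$$

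The matrix $S$ is symmetric, and its kernel is isomorphic to $\ker A_{11}$. Its rank is therefore the constant $n_2-n_1+n_m$, and its positive, negative and null spectral projections $\Pi_+,\Pi_-,\Pi_0$ are smooth. Up to errors $O(|\rho|+\varepsilon|\eta|)$, we have $(\Pi_\pm\eta)'=S^{-1}\Pi_\pm\eta$ and $\Pi_0\vartheta=0$.

Integrate $\Pi_-\eta$ from $x=0$ and $\Pi_+\eta$ from $x=1$. This gives (3.9), and shows that $\Pi_+\eta(0)$ and $\Pi_-\eta(1)$ are $O(\|\rho\|_\infty+\varepsilon\|z\|_\infty)$. The end values of $\eta$ determine $\operatorname{tr}z$, because $(Az)^v=0$.

An element of $\mathcal E(0)$ has zero flux. The same reduction with frozen coefficients therefore identifies $\mathcal E(0)$ with $\operatorname{ran}\Pi_-(0)\times\operatorname{ran}\Pi_+(1)$. The remaining assertions follow. ◁

**Lemma 3.3 (Non-stationary layers):** *Let $\operatorname{Re}\sigma\ge0$ and $\sigma\ne0$. Let $X$ collect $w$, $q$ and the moving non-free components of $v$.*

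*(a) With coefficients frozen at $x$, the non-free part of $\sigma u+J'=0$, $h=0$, is equivalent to an equation $X'=\mathcal A(x,\sigma)X$. The matrix $\mathcal A$ has no imaginary eigenvalue.*

*(b) System (2.4) is square.*

*(c) As $|\omega|\to\infty$, $K_f(i\omega)$ tends to the free block $K_\infty$ of $\mathcal K$, written in the amplitudes $\xi$.*

**Proof:** Let $A_{02}$ consist of the zero-speed rows of $A_{12}$. The zero-speed components equal $-A_{02}w'/\sigma$. After their elimination, the coefficient of $w'$ in the definition of $q$ is $-(b+A_{02}^TA_{02}/\sigma)$, which is invertible. This gives the equation for $X$.

An eigenvalue $ik$ would give $(\sigma+ikA+k^2B)r=0$ with $k\neq0$ and $r\ne0$. The real part of the scalar product with $r$ shows that $Br=0$. Then $r$ is an eigenvector of $A$, contrary to (H3).

For large $|\omega|$, apply the proof of Lemma 3.1 to a layer on a half-line, with the number $\zeta=1+i\omega$. It gives $\sup|W|\lesssim|W^{in}|$ and $|W^{out}|\lesssim|\omega|^{-1/2}|W^{in}|$. Hence the stable dimension of $\mathcal A$ is at most the number of right-going non-free components of $W$, and the unstable dimension is at most the number of left-going ones. These two numbers add up to $\dim X$, so both bounds are equalities. By (a), the dimensions do not depend on $\sigma$. This proves (b). Inserting the bound for $W^{out}$ into the boundary relation (3.7) proves (c). ◁

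We now consider sequences, and usually omit the index. Each term has its own weight $\alpha\ge0$. Boundedness, convergence and $o(1)$ refer to $\|\cdot\|_\alpha$, or to $|\cdot|_\alpha$ for $f$. We pass to subsequences freely.

Let $\chi$ be smooth on $\mathbb R$ and equal to a single constant outside a compact set. For a time scale $\gamma>0$, define the filter

$$\chi(\gamma D)z=e^{\alpha t}\chi(-i\gamma\partial_t)(e^{-\alpha t}z).$$

Its norm is bounded independently of $\gamma$ and $\alpha$. We say that a sequence *concentrates at $\omega_0\in\mathbb R\cup\{\infty\}$ on the scale $\gamma$* if the Fourier supports of $e^{-\alpha t}z$, multiplied by $\gamma$, shrink to $\omega_0$. For a bounded sequence and finite $\omega_0$, Bernstein's inequality then gives $g(\gamma D)z=g(\omega_0)z+o(1)$ for smooth $g$. For $\omega_0=\infty$, we have $g(\gamma D)z\to0$ for Schwartz functions $g$.

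**Lemma 3.4 (Localization):** *Let a bounded sequence $z$ satisfy linear time-invariant equations whose inputs tend to zero, and suppose that $\chi(\gamma D)z\not\to0$. Then some sequence of filtered multiples of its terms has norm $1$, has inputs tending to zero, and concentrates at a point of the support of $\chi$ in $\mathbb R\cup\{\infty\}$.*

**Proof:** For each integer $l$, split $\chi$ into finitely many pieces whose supports have chordal diameter at most $1/l$. For one piece $\chi_l$, we have $\chi_l(\gamma D)z\not\to0$. Choose a term of index at least $l$ whose filtered inputs are smaller than $\|\chi_l(\gamma D)z\|_\alpha/l$, and normalize it. A subsequence of the supports converges to a point. ◁

We also use Wiener's lemma for almost periodic functions [9]: if a trigonometric polynomial is bounded away from zero on $\mathbb R$, its reciprocal has an absolutely convergent Fourier series. It has the following consequence.

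**(W)** *Let $K'$ be a constant matrix, and let a bounded sequence satisfy $\xi=K'\big(e^{c_i}\xi_i(\cdot-\tau_i)\big)_i+o(1)$. Then $\xi\to0$, provided that $\alpha\to\infty$, or that $\alpha$ converges and $\inf_{\operatorname{Re}s\ge0}|\det(I-K'Z(s))|>0$.*

In the first case the delays have norm tending to zero. In the second, the limiting difference operator is invertible on $L^\infty(\mathbb R)$.

**Proof of Theorem 2.1:** Take $\alpha=R/\varepsilon$. The source $\delta_0u_0$ is estimated exactly like $f$ in Lemma 3.1, and adds $\|u_0\|_\infty$ to $\Delta$.

Given $W$ and its boundary values, evaluate the right-hand sides of the one-way equations and integrate them as in case (i), with unknown inflow values. The dependence of the new $W^{out}$ and $\int Lu$ on these values has norm $O(R^{-1/2})$. For large $R$, the boundary conditions therefore determine them uniquely. By (3.6) and (3.7), the resulting affine map has Lipschitz constant $O(R^{-1/2})$.

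Fix $R$ so that this map is a contraction. Its fixed point gives a solution through (3.3), and

$$\|u\|_\alpha\lesssim\|u_0\|_\infty+\Delta\qquad\text{for }\alpha\ge R/\varepsilon. \tag{3.10}$$

All the operators are causal, so the estimate can be restricted to $t<T$. Uniqueness follows by applying it to a time mollification of the difference of two solutions, for which $W$ is bounded by (3.2). ◁

The same argument gives $\|u\|_\alpha\lesssim\Delta$ for solutions on the whole time axis, if $\|u\|_\alpha<\infty$ and $\varepsilon\alpha$ is large. By contraction, the theorem and (3.10) remain valid when terms with a small Lipschitz dependence on $u$ are added to the inputs.

The next proposition is the main estimate. Put $m(x)=\varepsilon+e^{-c_0\operatorname{dist}(x)/\varepsilon}$, so that $\int_0^1m\,dx\lesssim\varepsilon$. Call a real $n_2\times n$ matrix function $E(t,x)$ *$\delta$-admissible* if it does not couple different subsystems and

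$$|E|\le\delta,\qquad |E(t,x)-E(t',x')|\le\delta\,m(x)\quad\text{for }|t-t'|,|x-x'|\le\varepsilon. \tag{3.11}$$

**Proposition 3.5:** *Assume (C1)–(C4). There are $\varepsilon_0,M_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $\alpha\ge0$, every solution on $\mathbb R\times(0,1)$ with $h=0$ and $\|u\|_\alpha<\infty$ satisfies*

$$\|u\|_\alpha\le M_0(|f|_\alpha+\|d\|_\alpha). \tag{3.12}$$

*If (2.8) also holds, there is $\delta_0>0$ such that the same is true with $h=Eu$, for every $\delta_0$-admissible $E$.*

**Proof:** Call a sequence of solutions *null* if $\varepsilon\to0$, $u$ is bounded and $\Delta\to0$. We may assume that $\alpha$ and $\varepsilon\alpha$ converge in $[0,\infty]$.

If the proposition fails, there is a null sequence with $\|u\|_\alpha=1$ and $h=Eu$. In it, either $E=0$, or (2.8) holds and $E$ is $\delta$-admissible with $\delta\to0$. Steps 1–3 apply to every null sequence. Steps 4–6 return to this one.

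*Step 1: frequencies of order one.* We show that

$$(\Lambda+\partial_t)^{-1}u\to0\qquad\text{for every fixed }\Lambda>0. \tag{3.13}$$

This is clear if $\alpha\to\infty$. Otherwise, by the density of band-limited functions in $L^1$, it suffices to show that $\chi(D)u\to0$ for compactly supported $\chi$. If this fails, Lemma 3.4 gives a null sequence of norm $1$ with $u_t=su+o(1)$ and $\operatorname{Re}s\ge0$. Its input $f$ is band-limited, so $\|f\|_\alpha\to0$.

After a translation in time and a rescaling, we may assume that $\|u[0]\|_\infty\ge1/2$. At $t=0$, both $J$ and $J_x$ are bounded. Hence $A^{-1}J$ converges uniformly to some $U$. The difference $z=u-A^{-1}J$ satisfies

$$Az-Bz'=\varepsilon B(A^{-1}J)_x-(0,h), \tag{3.14}$$

and the right-hand side tends to zero. By Lemma 3.2, $z\to0$ in $L^1$ and $\operatorname{tr}z\to\operatorname{tr}\phi$ with $\phi\in\mathcal E(0)$. The pair $(U,\phi)$ solves (2.5), so it vanishes by (C2). Then (3.9) gives $\|u[0]\|_\infty\to0$, a contradiction.

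It follows that the integral terms are negligible:

$$\int_0^1Lu\,dx\to0,\qquad \int_0^1N(x,x')u\,dx'\to0. \tag{3.15}$$

Indeed, let $H=\int g\cdot u\,dx$ with $g\in C_c^\infty(0,1)$. The PDE gives $H_t=O(1)+\int g\cdot f\,dx$. By (3.13),

$$H=(\Lambda+\partial_t)^{-1}(\Lambda H+H_t)=o(1)+O(1/\Lambda).$$

Thus $H\to0$. By approximation, the convergence is uniform for $g$ in compact subsets of $L^1$.

*Step 2: coupling between different modes.* From now on, the subscripts $i,j$ denote components along $r_i,r_j$, and $\xi_i^{in},\xi_i^{out}$ are the boundary values of $J_i$.

Let $\Psi=(1+\partial_t)^{-1}u$ and $\Theta=(1+\partial_t)^{-1}J$. By Step 1, $\Psi\to0$. The PDE gives $\Theta_x=-u+o(1)$, and then (3.2) gives $\Theta\to0$. Consequently,

$$(\partial_x+\nu_i\partial_t)\Theta_j=(\nu_i\lambda_j-1)u_j+\nu_i(J-Au)_j+o(1),\qquad (\partial_x+\nu_i\partial_t)\operatorname{tr}\Psi=\nu_i\operatorname{tr}u+o(1).$$

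Let $\Xi$ be a linear combination, with smooth coefficients, of $\operatorname{tr}u$ and of components $u_j$, $j\ne i$, from the subsystem of mode $i$. Since $\nu_i\lambda_j\ne1$, a combination $Y$ of $\operatorname{tr}\Psi$ and the $\Theta_j$ satisfies

$$\Xi=(\partial_x+\nu_i\partial_t)Y+O\Big(\sum_j|(J-Au)_j|\Big)+o(1),\qquad Y\to0. \tag{3.16}$$

The sum runs over the indices that occur in $\Xi$, and its free terms vanish.

A free mode satisfies $(\partial_x+\nu_i\partial_t)J_i=\nu_iC_{ii}J_i+\Xi+f_i+o(1)$. Suppose that $J-Au$, or else the non-free part of $u$, tends to zero in the norm $\int_0^1\|\cdot\|_\alpha dx$. In the latter case, move the non-free terms of $\Xi$ into the error. Using (3.16) and integrating along characteristics, we obtain

$$\|J_i\|_\alpha\lesssim\|\xi_i^{in}\|_\alpha+o(1),\qquad \xi_i^{out}=e^{c_i}\xi_i^{in}(\cdot-\tau_i)+o(1)\qquad(i\text{ free}). \tag{3.17}$$

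*Step 3: frequencies of order $1/\varepsilon$ and higher.* If $\varepsilon\alpha\to\infty$, then $u\to0$ by the remark after the proof of Theorem 2.1. Otherwise, consider a null sequence that concentrates at $\omega_0$ on the scale $\varepsilon$. We show that it tends to zero unless $\omega_0=0$ and $\varepsilon\alpha\to0$.

Suppose first that $\sigma=\lim\varepsilon\alpha+i\omega_0$ is finite and nonzero. Then $\varepsilon u_t=\sigma u+o(1)$, and band limitation gives $\|\varepsilon f\|_\alpha\lesssim|f|_\alpha\to0$. By Lemma 3.3 and (3.2), $X$ is bounded and $X'=\mathcal A(x,\sigma)X+o(1)$.

Project this equation on the stable and unstable subspaces, and integrate the two parts from opposite ends. The coefficients vary slowly in $y$, so both propagators decay exponentially [6]. We find that

$$\|X(\cdot,x)\|_\alpha\lesssim e^{-c\operatorname{dist}(x)/\varepsilon}\|X|_{x=0,1}\|_\alpha+o(1),$$

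and that the end values of $X$ are within $o(1)$ of those of an element of $\mathcal E(\sigma)$.

In particular, (3.17) applies. By (3.15) and (C1), the free amplitudes satisfy $\xi^{in}=K_f(\sigma)\xi^{out}+o(1)$, and they bound the end values of $X$ up to $o(1)$. If $\alpha$ stays bounded, then $\sigma$ is imaginary. So (W) and (C4) show that the free amplitudes tend to zero, and hence $u\to0$.

Now let $\omega_0=\infty$, and suppose that $u\not\to0$. Mollify in time so that $W$ is bounded, while keeping at least half of the norm of $u$. Dividing by $\|W\|_\alpha\gtrsim\|u\|_\alpha$ gives a null sequence with $\|W\|_\alpha=1$.

Apply Lemma 3.1(ii) with $R\to\infty$. The non-free outflow values tend to zero, (3.17) applies, and the free amplitudes satisfy $\xi^{in}=K_\infty\xi^{out}+o(1)$. By Lemma 3.3(c), condition (C4) extends to $K_\infty$. Thus (W) gives $W^{out}\to0$. Then (3.7), (3.6) and (3.17) give $W\to0$, a contradiction.

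*Step 4: reduction to the outer flux.* For the original sequence, Step 3 and Lemma 3.4 show that $\varepsilon\alpha\to0$, and that $\chi(\varepsilon D)u\to0$ whenever $\chi$ vanishes near $0$.

Fix $\chi_0\in C_c^\infty$ equal to $1$ near $0$, and replace the sequence and its inputs by their images under $\chi_0(\varepsilon D)$. Then $\|u\|_\alpha\to1$ and $\|\varepsilon f\|_\alpha\to0$. Bernstein's inequality on arbitrarily small bands gives $\varepsilon u_t\to0$. Applying (3.2) to $u$ and to $\varepsilon u_t$, we see that $J$ is bounded and that $\varepsilon J_x,\varepsilon J_t\to0$.

The right-hand side of (3.14) thus tends to zero. Lemma 3.2, (3.15) and (C1) yield

$$\int_0^1\|J-Au\|_\alpha dx\to0,\qquad \xi^{in}=K\xi^{out}+o(1),\qquad \|u\|_\alpha\lesssim\|J\|_\alpha+o(1). \tag{3.18}$$

In particular, (3.17) holds.

Let $\bar E$ be a mollification of $E$ on the scale $\varepsilon$, after reflection at the ends. By (3.11),

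$$|E-\bar E|+\varepsilon|\nabla\bar E|+\varepsilon^2|\nabla^2\bar E|\lesssim\delta m.$$

The commutator of $E$ with $\chi_0(\varepsilon D)$ is also $O(\delta m)$. Writing $\tilde Au=Au+(0,\bar Eu)$, we conclude that

$$J=\tilde Au-\varepsilon Bu_x+O(\delta m\,e^{\alpha t}). \tag{3.19}$$

*Step 5: propagation of a non-free mode.* Let mode $i$ be non-free. We take $\lambda_i>0$, the other sign being symmetric. We compute $J_i$ at an arbitrary point, which after a translation and a rescaling is $(0,x_0)$. All the bounds below are uniform in this point.

In the subsystem of mode $i$, let $\tilde\lambda=1/\tilde\nu$ be the eigenvalue of $\tilde A$ near $\lambda_i$. Let $\ell,\tilde r$ be left and right eigenvectors with $\ell\cdot\tilde r=1$, depending smoothly on $(x,\bar E)$ and equal to $r_i$ when $\bar E=0$. Put $\tilde\kappa=\tilde\nu^3\,\tilde r\cdot B\ell\ge c$. Define $\ell^1$ in the same subsystem by

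$$(I-\tilde\nu\tilde A^T)\ell^1=\tilde\lambda\tilde\kappa\ell-\tilde\nu^2B\ell,\qquad \tilde r\cdot\ell^1=0. \tag{3.20}$$

This is solvable because the right-hand side is orthogonal to $\tilde r$.

Fix $R\ge1$. For $0\le x\le x_0$, let $t_*(x)$ solve $dt_*/dx=\tilde\nu(t_*,x)$ with $t_*(x_0)=0$. A star denotes evaluation on this curve. Set

$$V=R^2\varepsilon^2+\varepsilon\int_x^{x_0}\tilde\kappa_*\,dx',\qquad \varphi=\frac{e^{-(t-t_*)^2/(4V)}}{\sqrt{4\pi V}},$$

$$g=\exp\int_x^{x_0}\nu_iC_{ii}\,dx',\qquad \psi=g\,(\varphi\ell+\varepsilon\varphi_t\ell^1).$$

Then

$$\varphi_x=-\tilde\nu_*\varphi_t-\varepsilon\tilde\kappa_*\varphi_{tt}. \tag{3.21}$$

Write $[z]=\int|z|e^{\alpha t}dt$. Since $\varepsilon\alpha\to0$, we have $\alpha t_*+2\alpha^2V\le-c\alpha(x_0-x)+o(1)$. Hence

$$[\varphi]\le(1+o(1))e^{-c\alpha(x_0-x)},\qquad \big[(t-t_*)^l\partial_t^j\varphi\big]\lesssim V^{(l-j)/2}. \tag{3.22}$$

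We also have

$$\int_0^{x_0}|\psi(t,x)|e^{\alpha t}dx\lesssim e^{-|t|}. \tag{3.23}$$

To check this, note that the integrand is $\lesssim V^{-1/2}e^{-(t-t_*)^2/(16V)}$. This gives (3.23) for large $|t|$, since $t_*$ and $V$ are bounded. For the other values of $t$, let $x_1$ minimize $|t-t_*|$ and put $V_1=V(x_1)$. Since $dt_*/dx\ge c$ and $|V_x|\lesssim\varepsilon\le\sqrt V$, the integrand is $\lesssim V_1^{1/4}(\sqrt{V_1}+|x-x_1|)^{-3/2}$. This function has bounded integral.

Let $\mathcal P\psi=\psi_t+\tilde A^T\psi_x+\varepsilon(B\psi_x)_x$. Testing the PDE with $\psi$ and using (3.19) gives

$$\int(\psi\cdot J+\varepsilon B\psi_x\cdot u)\,dt\,\Big|_{x=0}^{x=x_0}=\iint\big(u\cdot\mathcal P\psi+\psi\cdot(Cu+\mathcal Nu+f)\big)\,dt\,dx+O(\delta). \tag{3.24}$$

Here we used $\varepsilon[\psi_x]\lesssim R^{-1}+\varepsilon+\delta$ and $\int m\lesssim\varepsilon$.

Expand $\mathcal P\psi$ by (3.21). When starred coefficients are replaced by unstarred ones, the terms of order $\varphi_t$ cancel, and those of order $\varepsilon\varphi_{tt}$ cancel by (3.20). What remains is $g\varphi(Ar_{i,x}-C_{ii}r_i)$, together with four kinds of errors. By (3.22), their norms $[\,\cdot\,]$ are bounded as follows:

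* The replacement errors, and the terms in which $\bar E$, $\nabla\bar E$ or $\varepsilon\nabla^2\bar E$ multiplies $\varphi$, are $O(\delta m/\varepsilon)$.
* Terms $\varepsilon^j\partial_t^j\varphi$ with $j\ge1$, multiplied by a differentiated coefficient of size $O(m/\varepsilon)$, are $O(R^{-1}m/\varepsilon)$.
* Terms $\varepsilon^{j-1}\partial_t^j\varphi$ with $j\ge3$ and bounded coefficients are $O(\varepsilon^2V^{-3/2})$.
* Terms $O(\varepsilon)\varphi$ are $O(\varepsilon)$.

Since $V\ge R^2\varepsilon^2+c\varepsilon(x_0-x)$, the integral of all these errors in $x$ is $O(R^{-1}+\delta+\varepsilon)$.

By (3.23) and (3.15), the input $f$ and the integral term contribute $o(1)$ to (3.24). Since $r_{i,x}\cdot r_i=0$, the terms in $u_i$ cancel. So the right-hand side of (3.24) equals $\iint g\varphi\,\Xi+O(R^{-1})+o(1)$, where $\Xi$ is of the type considered in Step 2.

The strip $x>x_0-1/R$ contributes $O(R^{-1})$ to this integral. On the rest we use (3.16) and (3.18). Since $Y_t$ is bounded, replacing $\nu_i$ by $\tilde\nu_*$ costs $o(1)$. Integrate by parts using (3.21). On this region $[\varepsilon\varphi_{tt}]\lesssim R$, and $Y\to0$, so the result is $o(1)$.

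At $x=x_0$ the Gaussian has width $O(R\varepsilon)$, and $\varepsilon J_t\to0$. Therefore (3.24) reduces to

$$J_i(0,x_0)=g(0)\int\varphi(t,0)\,\xi_i^{in}(t)\,dt+O(R^{-1})+o(1). \tag{3.25}$$

*Step 6: closing the loop.* Let the index tend to infinity first, and then $R$. By (3.17), (3.18), (3.22) and (3.25),

$$\|u\|_\alpha\lesssim\|\xi^{in}\|_\alpha+o(1),\qquad \|\xi_i^{out}\|_\alpha\le e^{c_i-c\alpha}\|\xi_i^{in}\|_\alpha+o(1).$$

Recall that $\xi^{in}=K\xi^{out}+o(1)$. If (2.8) holds, or if $\alpha\to\infty$, it follows that $\xi^{in}\to0$.

In the remaining case, $E=0$ and $\alpha$ converges. For $x_0=1$ we then have $t_*(0)=-\tau_i$ and $V(0)=\varepsilon\kappa_i(1+o(1))$. Formulas (3.17) and (3.25) become

$$\xi^{in}=K\big(e^{c_i}e^{-\varepsilon\kappa_iD^2}\xi_i^{in}(\cdot-\tau_i)\big)_i+o(1). \tag{3.26}$$

If $\xi^{in}\not\to0$, apply Lemma 3.4 to (3.26) on the scale $\sqrt\varepsilon$. We obtain a sequence of norm $1$ that satisfies (3.26) with $e^{-\varepsilon\kappa_iD^2}$ replaced by the number $e^{-\theta\kappa_i}$. Here $\theta=\omega_0^2$, and $\theta=\infty$ is understood as a limit. This contradicts (C3) and (W).

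In every case $\xi^{in}\to0$, so $u\to0$. This contradicts $\|u\|_\alpha\to1$. ◁

**Proof of Theorem 2.2:** *Sufficiency.* Let $\mu=1/(2M_0)$. Consider first a solution with zero initial state and inputs of bounded support. Suppose that $\|u\|_\alpha<\infty$ for some $\alpha\ge0$, and let $0<\mu'\le\mu$.

Choose a smooth function $p$ with $0\le\dot p\le\mu'$ that equals $\mu't$ for $t\le T$ and is constant for large $t$. The function $e^pu$ solves the loop with the additional source $\dot p\,e^pu$, which can be absorbed in (3.12). Letting $T\to\infty$ gives

$$\|u\|_{\alpha-\mu'}\le2M_0\big(|f|_{\alpha-\mu'}+\|d\|_{\alpha-\mu'}\big).$$

By (3.10), we can start from a large $\alpha$. Finitely many steps reach the weight $0$, and one more reaches $-\mu$.

For a general solution and a given $t$, switch the inputs off after time $t$. Multiply $u$ by a smooth cutoff that rises from $0$ to $1$ within $(0,\varepsilon)$. Estimate (3.10) controls $u$ on this interval, and hence the norm $|\cdot|_{-\mu}$ of the new source. We obtain

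$$\|u[t]\|_\infty\lesssim e^{-\mu t}\|u_0\|_\infty+\operatorname*{ess\,sup}_{0\le s\le t}e^{-\mu(t-s)}\big(\|f[s]\|_\infty+|d(s)|\big). \tag{3.27}$$

This holds for every $t$ by weak-$*$ continuity, and it implies (2.6). Under (2.8), the same argument proves (3.27) with $h=Eu$ for every $\delta_0$-admissible $E$.

*Necessity.* Let $\Phi(x)$ be smooth and $\operatorname{Re}s\ge0$. Then $e^{st}\Phi$ solves the loop with inputs $e^{st}f_\Phi$ and $e^{st}d_\Phi$, where $f_\Phi,d_\Phi$ are its residuals. Dividing (2.6) by $|e^{st}|$ and letting $t\to\infty$ gives

$$\|\Phi\|_\infty\lesssim\|f_\Phi\|_\infty+|d_\Phi|. \tag{3.28}$$

We build $\Phi$ from two kinds of pieces. As $\varepsilon\to0$, each has residual $o(1)$ for the local operator $s\Phi+(A\Phi-\varepsilon B\Phi_x)_x-C\Phi$.

*Layer pieces.* Suppose that $\varepsilon s=\sigma+O(\sqrt\varepsilon)$, and let $\phi$ be a decaying solution of the differential equation in (2.3). Use the variable $y=(x-j)/\varepsilon$. On decaying exponential polynomials, $\varepsilon$ times the local operator equals $\mathcal L_0+\mathcal L_1+O(\varepsilon^2)$. Here $\mathcal L_0$ is the frozen operator, and $\mathcal L_1=O(\sqrt\varepsilon)$ has polynomial coefficients.

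The symbol of $\mathcal L_0$ has a determinant that is not identically zero, so $\mathcal L_0$ has a right inverse on this space. The function $\sum_{l=0}^2(-\mathcal L_0^{-1}\mathcal L_1)^l\phi$ has residual $O(\sqrt\varepsilon)$, and its boundary data tend to those of $\phi$.

*Wave pieces.* Suppose that $|s|\to\infty$ while $\varepsilon|s|^2$ stays bounded. For mode $i$, take $e^{\Omega}(\nu_ir_i+s^{-1}\varrho)$, where $\Omega$ vanishes at the inflow end and

$$\Omega_x=-s\nu_i+\varepsilon s^2\nu_i^3\beta_i+\nu_iC_{ii},$$

$$(I-\nu_iA)\varrho=\varepsilon s^2\nu_i^3(B-\beta_i)r_i+\nu_i(C-C_{ii})r_i-r_{i,x}.$$

The second equation is solvable within the subsystem, because its right-hand side is orthogonal to $r_i$. The residual is $O(|s|^{-1}+\varepsilon|s|)$. Up to $o(1)$, the incoming amplitude is $1$ and the outgoing amplitude is $e^{c_i-s\tau_i+\varepsilon s^2\kappa_i}$.

For a free mode, the construction also works when $\varepsilon s\to i\omega\ne0$. One replaces $I-\nu_iA$ by $I-\nu_iA-i\omega\nu_i^2B$. This matrix is invertible on $r_i^\perp$ within the subsystem, since a null vector lies in $\ker B$ and is an eigenvector for $\lambda_i$. When $\operatorname{Re}\sigma>0$, an incoming free wave decays in $y$, and we treat it as a layer piece.

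When $|s|\to\infty$, the integral terms of all these pieces tend to zero, by concentration or by the Riemann-Lebesgue lemma. Adding $s^{-1}N_0\operatorname{tr}\Phi$ to $\Phi$ removes the trace term. Thus $f_\Phi\to0$, and only $d_\Phi$ remains to be examined.

Suppose that (C1) fails at $\sigma$. Take $s=\sigma/\varepsilon+\varepsilon^{-1/4}$, and combine the pieces given by a nonzero solution $(\phi,\xi^{in})$. The outgoing amplitudes tend to zero, so $d_\Phi\to0$. In the variable $y$, the function $\Phi$ has a nonzero limit near at least one end. This contradicts (3.28).

Suppose that (C2) fails. Keep $s$ fixed, approximate $U$ in $C^1$ by smooth functions, and add the layer piece for $\phi$. Both residuals can be made arbitrarily small, which again contradicts (3.28).

To prove (C3), fix $s_0$ with $\operatorname{Re}s_0\ge0$, a number $\theta>0$ and a vector $\xi\in\mathbb C^n$. By simultaneous Diophantine approximation, there are $\omega_l\to+\infty$ with $e^{-i\omega_l\tau_j}\to1$ for all $j$. Take $s=s_0+i\omega_l$ and $\varepsilon=\theta/\omega_l^2$. The waves with incoming amplitudes $\xi$ have limiting outgoing amplitudes $\xi^{out}=Z(s_0)e^{-\theta\kappa}\xi$. Add the layer that (2.4) assigns to $\xi^{out}$. Then $d_\Phi\to\Gamma_{in}(\xi-K\xi^{out})$.

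Evaluate $r_j\cdot\Phi$ at a fixed interior point, let $l\to\infty$, and then let the point approach the inflow end of mode $j$. This gives $\liminf\|\Phi\|_\infty\ge c|\xi|$, with $c$ independent of $s_0$ and $\theta$. By (3.28),

$$|\xi|\lesssim|(I-KZ(s_0)e^{-\theta\kappa})\xi|.$$

This bounds the determinant from below, and the case $\theta=0$ follows by continuity.

The same argument proves (C4). It uses free waves, layers in $\mathcal E(i\omega)$, and the choices $s=s_0+i\omega_l\operatorname{sgn}\omega$ and $\varepsilon=|\omega|/\omega_l$. ◁

**Proof of Theorem 2.3:** Modify $G,Q,P$ outside a small fixed ball so that their Lipschitz constants in $u$ are small. By the remark after the proof of Theorem 2.1, the modified problem has a unique global solution.

By compatibility, $u-u_0$ solves a problem with zero initial state. Apart from the small Lipschitz terms, its distributed input is $O(\|u_0\|_*+\mathcal I(\eta))$ on $(0,\eta)$, and its boundary input is $d(t)-d(0)$. For $0<\eta\le\varepsilon$, estimate (3.10) therefore gives

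$$\|u[\eta]-u_0\|_\infty\lesssim\eta\,\big(\|u_0\|_*+\mathcal I(\eta)\big). \tag{3.29}$$

Let $\mathcal M(T)$ be the essential supremum of $\|u[t]\|_\infty+\|u_t[t]\|_\infty$ on $(0,T)$. Apply (3.10), on intervals of length at most $2\varepsilon$, to $u$ and to the quotients $u^\eta=(u(\cdot+\eta)-u)/\eta$. This shows that

$$\mathcal M(\varepsilon)\lesssim\delta,\qquad \mathcal M(T+\varepsilon)\lesssim\mathcal M(T)+\delta. \tag{3.30}$$

Suppose now that $\mathcal M(T)+\delta\le\delta_1$, where $\delta_1$ is small. The PDE and (3.2) give $|J|+|J_x|\lesssim\delta_1$ on $(0,T)$. Define $U$ by $AU+(0,Q(x,U))=J$. The implicit function theorem gives $|U|+|U_x|\lesssim\delta_1$.

The difference $z=u-U$ satisfies the equation of Lemma 3.2 with

$$\rho=\varepsilon bU^w_x+Q(x,U)-Q(x,u),\qquad |\rho|\lesssim\delta_1(\varepsilon+|z|).$$

We have $e^{-c_0|x-x'|/\varepsilon}m(x')\le m(x)$. Dividing (3.9) by $m$ and absorbing the small terms therefore gives $|z|\lesssim\delta_1m$. Together with the bounds on $U_x$ and $u_t$, this shows that $u$ varies by $O(\delta_1m)$ over distances $\varepsilon$ in space and time.

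Both $u$ and $u^\eta$ solve the linear loop with a flux perturbation of the form $h=Eu$ or $h=Eu^\eta$. In each case, $E$ is an average of $Q_u$ along a segment. By the preceding paragraph, $E$ is $O(\delta_1)$-admissible once it is extended constantly in time beyond the interval considered. The terms coming from $G$ and $P$ are additional inputs of relative size $O(\delta_1)$.

Fix $\delta_1$ so small that (3.27) applies and absorbs these terms. This choice does not depend on $\varepsilon$ or $T$. Using (3.29) and letting $\eta\to0$, we obtain (2.9) on $(0,T)$. In particular, $\mathcal M(T)\le M\delta$.

If $\delta$ is small enough, this bound and (3.30) give $\mathcal M(T+\varepsilon)+\delta\le\delta_1$. Induction in steps of length $\varepsilon$ proves (2.9) for all times. The solution never reaches the region where the nonlinearities were modified. ◁

**Proof of Corollary 2.4:** All the hyperbolic components are free, so (H3) holds. Assumption (H4) holds because its hypotheses give first $u^{out}=0$ and then $u^{in}=0$.

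Consider a parabolic component with $\lambda_j>0$, the other sign being symmetric. Its layer at the outflow end is a multiple of

$$\exp\Big(y\,\frac{\lambda_j+(\lambda_j^2+4b_j\sigma)^{1/2}}{2b_j}\Big).$$

The coefficient of $y$ is nonzero, so the Neumann condition removes this layer. In (2.4) with $\xi^{out}=0$, all the outflow values therefore vanish, and so do all the inflow values. This proves (C1).

The same computation shows that $K$ is $K_0$ written in the amplitudes $\xi$, and that $K_f(\sigma)$ is the free block of $K$. Letting $\theta\to\infty$ in (C3) gives (C4). This proves (a).

Under the assumptions of (b), the determinant in (C3) equals $1$ and the spectral radius in (2.8) is zero. Problem (2.5) has no eigenvalue at all, since $e^{st}U$ does not vanish in finite time. These facts are unchanged when $C$ is replaced by $C+\mu I$. Applying Theorem 2.2 to $e^{\mu t}u$ gives (2.6) with the rate $\mu$, and the hypotheses of Theorem 2.3 hold. ◁

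## 4. Concluding Remarks

For linear loops satisfying (H1)–(H4), Theorem 2.2 settles the question of robustness to diffusion raised in [17]. It also shows what a small-gain argument captures. The off-diagonal and non-local couplings need no gain restriction, and a small-gain condition on the reflections can be conservative. No such condition can replace (C1) and (C4), because the inviscid model does not see the frequencies that they test.

Several cases remain open. Zero speeds are allowed in the hyperbolic block, as in the Kelvin-Voigt string, but the full matrix $A$ must be invertible. This excludes the groundwater model of [17] and networks with standing contact waves. Theorem 2.3 is only a sufficient condition. It requires inputs that are Lipschitz in time, and it does not cover shocks, state-dependent diffusion, or nonlinear fluxes in the equations without diffusion.
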